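\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\medskip}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CP{{\mathbb C\mathbb P}}
\def\sw{\mathop{\rm sw}\nolimits}

\begin{document}

\title{Einstein Metrics, Rational Curves,\\ and Castelnuovo's Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun determined which compact complex or symplectic $4$-manifolds carry an
Einstein metric with non-negative Einstein constant. We give a simpler proof,
in which a short descent on the area of a pseudo-holomorphic curve replaces
the classification theorems of Liu and Ohta--Ono.
\end{abstract}

\bigskip

An {\em Einstein metric} is a Riemannian metric $g$ whose Ricci tensor equals
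$\lambda g$ for a constant $\lambda$. In dimension four, the existence of such
a metric depends delicately on the smooth structure; see \cite{bes,overview}
for background. One of the few complete results is the following theorem of
LeBrun \cite{leb}. Here and below, manifolds are smooth, compact, connected,
and without boundary.

\begin{main}[LeBrun]\label{list}
Suppose that a $4$-manifold $M$ has a complex structure or a symplectic
structure. Then $M$ carries an Einstein metric with $\lambda\geq 0$ exactly
when it is diffeomorphic to a del Pezzo, $K3$, Enriques, Abelian, or
hyper-elliptic surface.
\end{main}

The del Pezzo diffeotypes are $S^2\times S^2$ and
$\CP_2\#k\overline{\CP}_2$ for $0\leq k\leq 8$. A complex surface with $b_1=0$
and canonical bundle $K$ is a $K3$ surface if $K$ is trivial, and an Enriques
surface if $K^2$ is trivial but $K$ is not. As in \cite{leb}, any complex
$2$-torus is called Abelian. The hyper-elliptic surfaces are the free finite
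quotients of complex $2$-tori that are not themselves tori. See \cite{bhpv}
for all of these.

The required metrics were known before \cite{leb}. Yau \cite{yau} provides
Ricci-flat K\"ahler metrics on the last four families. Eight del Pezzo
diffeotypes have K\"ahler--Einstein metrics, the non-homogeneous ones being due
to Siu \cite{siu} and Tian--Yau \cite{ty}. The other two carry the metrics of
Page \cite{page,derd} and of Chen--LeBrun--Weber \cite{clw}. We quote this body
of work without proof, just as \cite{leb} does.

\begin{thm}\label{exist}
Each manifold listed in Theorem \ref{list} carries an Einstein metric with
$\lambda\geq0$ that is conformal to a K\"ahler metric.
\end{thm}

Theorem \ref{list} therefore has a companion, also from \cite{leb}.

\begin{main}[LeBrun]\label{equiv}
The following conditions on a $4$-manifold $M$ are equivalent.
\begin{description}
\item{(i)} $M$ has a complex structure, and an Einstein metric with $\lambda\geq0$.
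\item{(ii)} $M$ has a symplectic structure, and an Einstein metric with $\lambda\geq0$.
\item{(iii)} $M$ has an Einstein metric with $\lambda\geq0$ that is conformally K\"ahler.
\end{description}
\end{main}

The difficulty in both theorems is to exclude every other manifold, and above
all to recognize the del Pezzo surfaces. For this, \cite{leb} invokes Liu's
theorem \cite{liu} that a symplectic $4$-manifold with $c_1\cdot[\omega]>0$ is
a blow-up of a rational or ruled surface; Ohta and Ono \cite{oo} have closely
related results, and \cite{survey} is an exposition. These works combine
wall-crossing with Taubes' existence theorem for curves in order to find a
sphere to which McDuff's theorem \cite{mcd} applies. To our knowledge, the
existing proofs begin by constructing a suitable class in the intersection
lattice, case by case, and then analyze the curves that represent it.

We use the same general theorems of Taubes and McDuff, but we never identify
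the lattice or the class of the sphere. We show instead that a curve of nearly
least area, among those whose class is not a multiple of $c_1$, {\em must} be
a sphere. This is Lemma \ref{descent}, and its proof has no cases. The idea is
borrowed from algebraic geometry: it is the termination of adjunction in
Castelnuovo's rationality criterion, together with Kodaira's observation that
$c_1$ cannot generate $H^2$ \cite{kod}, \cite[Chapter V]{beau}. The remaining
steps are shortened forms of arguments in \cite{leb}. They no longer need
Hitchin's classification \cite{hit} of the Einstein manifolds with
$2\chi+3\tau=0$, or the Cheeger--Gromoll splitting theorem.

We orient a complex or symplectic $4$-manifold in the usual way and write $c$
for its first Chern class. Its Euler characteristic $\chi$ and signature
$\tau$ then satisfy
\begin{equation}\label{csq}
c^2=2\chi+3\tau=4-4b_1+5b_+-b_- .
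\end{equation}
The Einstein equation enters through the Hitchin--Thorpe inequality and
Bochner's theorem. Let $s$ denote the scalar curvature, and $W_\pm$ the two
halves of the Weyl curvature.

\begin{lem}\label{curv}
Let $(M,g)$ be an oriented Einstein $4$-manifold with $\lambda\geq0$. Then
$2\chi+3\tau\geq0$, with equality if and only if $s=0$ and $W_+=0$. If
$b_1\neq0$, then $g$ is flat.
\end{lem}

\begin{proof}
The first assertion is read off from the Gauss--Bonnet and signature formulas
for an Einstein metric \cite[Chapter 6]{bes}:
$$2\chi\pm3\tau=\frac1{4\pi^2}\int_M\Big(\frac{s^2}{24}+2|W_\pm|^2\Big)d\mu .$$
If $b_1\neq 0$, Bochner's theorem gives a non-zero parallel $1$-form, so
$\chi=0$. Adding the two formulas then gives $s=0$ and $W_\pm=0$, so $g$ is flat.
\end{proof}

Let ($iv$) be the statement that $M$ is diffeomorphic to one of the surfaces
in Theorem \ref{list}. Theorem \ref{exist} gives
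($iv$) $\Rightarrow$ ($iii$), and ($iii$) clearly implies both ($i$) and
($ii$). So Theorems \ref{list} and \ref{equiv} will follow once we show that
each of ($i$) and ($ii$) implies ($iv$). By Lemma \ref{curv}, there are two
things to prove under either hypothesis:
\begin{itemize}
\item if $c^2>0$, then $M$ is diffeomorphic to a del Pezzo surface;
\item if $c^2=0$, then $M$ is diffeomorphic to one of the other surfaces listed.
\end{itemize}

We take $c^2>0$ first, and begin by stating the results to be quoted. Let
$(X,\omega)$ be a symplectic $4$-manifold and $J$ a compatible almost-complex
structure. A {\em curve} is the image $C$ of a somewhere injective
$J$-holomorphic map from a compact connected Riemann surface. We also write $C$
for its Poincar\'e dual; its area $C\cdot[\omega]$ is positive. A class in
$H^2(X,\ZZ)$ is {\em effective} if it is a finite sum of curves, where
repetitions and the empty sum are allowed.

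Twisting the canonical spin$^c$ structure by $a\in H^2(X,\ZZ)$ gives one with
determinant class $c+2a$. For a metric $g$ and a self-dual $2$-form $\eta$,
its Seiberg--Witten equations
$$D_A\Phi=0,\qquad F_A^+=q(\Phi)+i\eta$$
have a moduli space of expected dimension $a^2+c\cdot a$. When this number is
non-negative, let $\sw(a)\in\ZZ_2$ be the resulting invariant mod $2$. If
$b_+\geq2$, it may be computed from any pair $(g,\eta)$. If $b_+=1$, we use
Taubes' chamber, which consists of the pairs with
\begin{equation}\label{chamber}
2\pi(c+2a)\cdot[\omega_g]+\int_X\eta\wedge\omega_g<0 ,
\end{equation}
where $\omega_g$ is a $g$-harmonic self-dual form with
$[\omega_g]\cdot[\omega]>0$. In either case $\sw(a)=0$ if the equations have
no solution for some permitted pair. We need three facts from gauge theory,
whose $b_+=1$ versions are collected in \cite[\S\S2--3]{liliu}.

\begin{description}
\item{(S1)} $\sw(0)=1$ \cite{t1,t2}.
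\item{(S2)} If $\sw(a)\neq0$, then $a$ is effective for every compatible $J$
\cite[Theorem 1.3]{t3}.
\item{(S3)} If $b_1=0$, $b_+=1$ and $a^2+c\cdot a\geq0$, then
$\sw(a)+\sw(-c-a)=1$. This is the simplest wall-crossing formula
\cite{km,wall}, combined with the conjugation symmetry of the equations.
\end{description}

We also need three facts about curves.

\begin{description}
\item{(C1)} Every curve satisfies $C^2-c\cdot C\geq0$, unless it is an
embedded sphere. This is the adjunction inequality \cite[\S2.6]{ms}.
\item{(C2)} For generic compatible $J$, every embedded $J$-holomorphic sphere
has $C^2\geq-1$, since such spheres form a manifold of dimension $2C^2+2$
\cite[\S3.1]{ms}.
\item{(C3)} Call $X$ {\em minimal} if it contains no embedded symplectic
sphere of square $-1$. Every symplectic $4$-manifold becomes minimal after
finitely many symplectic blow-downs. A minimal one that contains an embedded
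symplectic sphere of square $\geq0$ is diffeomorphic to $\CP_2$ or to an
$S^2$-bundle over an oriented surface \cite[Theorems 1.1 and 1.4]{mcd}.
\end{description}

Our first step is the standard vanishing argument, as used in \cite{oo,leb}.

\begin{lem}\label{sign}
If a symplectic $4$-manifold $(X,\omega)$ with $c^2>0$ carries a metric $g$
with $s\geq0$, then $b_+=1$ and $c\cdot[\omega]>0$.
\end{lem}

\begin{proof}
Take $a=0$ and $\eta=0$. By the Weitzenb\"ock formula, any solution satisfies
$$\int_X\big(4|\nabla_A\Phi|^2+s|\Phi|^2+|\Phi|^4\big)d\mu=0 .$$
This forces $\Phi=0$ and $F_A^+=0$, and hence $c^2\leq0$. So there are no
solutions, and by (S1) the pair $(g,0)$ cannot be a permitted one. Since
$b_+\geq1$, this means that $b_+=1$ and that (\ref{chamber}) fails, that is,
$c\cdot[\omega_g]\geq0$. The intersection form is now Lorentzian, and $c$,
$[\omega_g]$ and $[\omega]$ all have positive square. They therefore lie in
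the same component of the positive cone, and so $c\cdot[\omega]>0$.
\end{proof}

Next comes the descent, which produces the sphere.

\begin{lem}\label{descent}
Let $(X,\omega)$ be a symplectic $4$-manifold with $b_1=0$, $b_+=1$, $c^2>0$
and $c\cdot[\omega]>0$. Then for every compatible $J$ there is an embedded
$J$-holomorphic sphere in $X$.
\end{lem}

\begin{proof}
A class of negative area is not effective. So (S2) and (S3) give the following
substitute for the Riemann--Roch theorem:
\begin{equation}\label{rr}
a\cdot(a+c)\geq0\ \mbox{ and }\ (a+c)\cdot[\omega]>0
\quad\Longrightarrow\quad a\mbox{ is effective.}
\end{equation}

If $c$ generated $H^2(X,\ZZ)$, we would have $b_-=0$, and $c^2=1$ by
Poincar\'e duality, whereas (\ref{csq}) would give $c^2=9$. Hence there is a
class $e\notin\ZZ c$. For large $n$, the class $e+nc\notin \ZZ c$ is effective
by (\ref{rr}). Thus some curve lies outside $\ZZ c$.

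Let $m$ be the infimum of the areas of the curves outside $\ZZ c$, and choose
one such curve $C$ with area less than $m+c\cdot[\omega]$. Suppose that $C$ is
not an embedded sphere. Then $(C-c)\cdot C\geq0$ by (C1), and
$C\cdot[\omega]>0$, so $C-c$ is effective by (\ref{rr}). As
$C-c\notin\ZZ c$, one of its constituent curves lies outside $\ZZ c$. That
curve has area at most $(C-c)\cdot[\omega]<m$, a contradiction.
\end{proof}

This settles the case $c^2>0$.

\begin{lem}\label{delpezzo}
If $M$ satisfies (i) or (ii) with $c^2>0$, then $M$ is diffeomorphic to a del
Pezzo surface.
\end{lem}

\begin{proof}
A complex surface with $c^2>0$ is projective, by Kodaira's criterion
\cite[\S IV.6]{bhpv}. So in either case $M$ has a symplectic form $\omega$ with
$c^2>0$. The Einstein metric cannot be flat, so $b_1=0$ by Lemma \ref{curv}.
Lemma \ref{sign} gives $b_+=1$ and $c\cdot[\omega]>0$.

Blowing down a sphere preserves $b_1$ and $b_+$, raises $c^2$ by $1$, and
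raises $c\cdot[\omega]$ by the area of the sphere. Hence Lemma \ref{descent}
applies to a minimal blow-down $X$ of $M$. For generic $J$, the sphere it
provides has square $\geq-1$ by (C2), and so square $\geq0$ by minimality. By
(C3), and because $b_1=0$, the manifold $X$ is $\CP_2$ or an $S^2$-bundle over
$S^2$. Its blow-up $M$ is therefore $S^2\times S^2$ or
$\CP_2\#k\overline{\CP}_2$, and in the latter case $9-k=c^2>0$.
\end{proof}

The case $c^2=0$ needs no gauge theory. All we require of the complex or
symplectic structure is that it forces $b_+\neq0$. The next two lemmas are
adapted from \cite{leb}, with Lemma \ref{curv} and the Riemann--Roch theorem
taking the place of Hitchin's classification.

\begin{lem}\label{bplus}
If $M$ satisfies (i) or (ii), then $b_+\neq0$.
\end{lem}

\begin{proof}
Under ($ii$) this holds because $[\omega]^2>0$. Under ($i$), the Todd genus
$(1-b_1+b_+)/2$ is an integer, so it is enough to show that $b_1$ is even. If
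$b_1\neq0$, then $M$ is flat by Lemma \ref{curv}. By Bieberbach's theorem,
$M=N/G$ with $N$ a $4$-torus and $G$ a finite group acting freely. Lift the
complex structure to $N$. Since $b_1(N)$ is even, the $G$-equivariant map
$\alpha\mapsto[{\rm Re}\,\alpha]$ is an isomorphism
$H^0(N,\Omega^1)\to H^1(N,\RR)$ \cite[\S IV.2]{bhpv}. Thus
$H^1(M,\RR)\cong H^0(N,\Omega^1)^G$ is a complex vector space, and $b_1$ is even.
\end{proof}

\begin{lem}\label{null}
If $M$ satisfies (i) or (ii) with $c^2=0$, then $M$ is diffeomorphic to a
$K3$, Enriques, Abelian, or hyper-elliptic surface.
\end{lem}

\begin{proof}
By Lemma \ref{curv}, the Einstein metric $g$ has $s=0$ and $W_+=0$. On
self-dual $2$-forms, the Hodge Laplacian $\nabla^*\nabla-2W_++s/3$ therefore
reduces to $\nabla^*\nabla$. So Lemma \ref{bplus} yields a non-zero parallel
self-dual $2$-form. After scaling, this is the K\"ahler form of a complex
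structure $I$ for which $g$ is Ricci-flat and K\"ahler.

If $b_1\neq0$, then $g$ is flat, and $M$ is a free finite quotient of a flat
torus. The parallel structure $I$ lifts to a translation-invariant one, so
$(M,I)$ is Abelian or hyper-elliptic.

If $b_1=0$, let $K$ be the canonical bundle of $(M,I)$. Its real Chern class
vanishes, so Riemann--Roch and Serre duality give
$$h^0(K^2)+h^0(K^{-1})\geq\chi({\mathcal O})=1+h^0(K)\geq1 .$$
A non-trivial holomorphic section of a power of $K$ has no zeros, since its
divisor has area zero. Hence $K^2$ is trivial, and $(M,I)$ is a $K3$ or
Enriques surface.
\end{proof}

Lemmas \ref{delpezzo} and \ref{null} together prove Theorems \ref{list} and
\ref{equiv}.

\medskip

The hypothesis $c^2>0$ in Lemma \ref{descent} is only a convenience. Without
it, choose an integral class $h$ with $h^2>0$ and $h\cdot[\omega]>0$. The
classes $e+nh$ are effective for large $n$, and no two consecutive ones lie in
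$\ZZ c$, so the descent runs as before. It therefore shows that every
symplectic $4$-manifold with $b_1=0$, $b_+=1$ and $c\cdot[\omega]>0$ is
rational. It does not recover the irrational ruled case of Liu's theorem,
where (S3) is unavailable; for Einstein metrics, Lemma \ref{curv} makes that
case irrelevant. Arguments based on (\ref{rr}) also give a symplectic
Castelnuovo criterion \cite{liliu} and a cone theorem \cite{zhang}, although
those papers take the classification of Liu and Ohta--Ono as an input.

Apart from Theorem \ref{exist}, the deepest result still used is Taubes'
theorem (S2), on which the earlier proofs also rest. In the symplectic case, we
do not know how to avoid it. Could the Einstein metric itself be made to
produce the curves?

\end{document}
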